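\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\WST}{\textsf{2WST}}
\newcommand{\ruleP}{\mathsf{P}}
\newcommand{\ruleT}{\mathsf{T}}
\newcommand{\mycase}[1]{\medskip\par\noindent\underline{\emph{#1}}.}

\title{The Asymptotic Redundancy of Two-Way Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study search trees that identify one of $n$ ordered, weighted keys using equality tests and less-than tests. When every key has small weight, how far above the entropy can the cost of the best tree be? The answer was known to lie between $0.5011$ and $0.586$. We show that it is exactly $4-\log_2 e-\log_2(6\ln 2)=0.50110\ldots$. The proof rests on an exact Kraft-type condition for trees with these two tests.
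\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $n$ ordered keys, each with a probability, or \emph{weight}. A \emph{two-way-comparison search tree} (\WST) finds out which key a query $q$ is by asking questions of the forms ``$q=k$?'' and ``$q<k$?''. Its \emph{cost} is the expected number of questions. No tree of yes/no questions costs less than the entropy $H$ of the weights. The amount by which the cheapest \WST{} exceeds $H$ is the \emph{redundancy} of the instance.

Dagan, Filmus, Gabizon and Moran~\cite{DFGM} proved that the redundancy is at most 1. It approaches 1 when a single key carries nearly all the weight, but this says little about large dictionaries in which no one key is likely. The \emph{asymptotic redundancy} is the worst-case redundancy as the maximum weight $\mu$ tends to zero. Dagan, Filmus and Moran~\cite{DFM} (see also~\cite{Dagan}) placed it between $0.5011$ and $0.586$, leaving its value open.

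We determine the value. Every instance has a \WST{} of cost at most
\[
  H+c^*+O(\sqrt\mu),
  \qquad\text{where}\quad
  c^*=4-\log_2 e-\log_2(6\ln 2)=0.50110\ldots,
\]
and $c^*$ cannot be replaced by a smaller constant. Thus, in the limit, no pattern of weights is harder than equally heavy keys separated by keys of negligible weight.

\paragraph{Related work.}
If arbitrary yes/no questions are allowed, the optimal trees are Huffman trees. Gallager~\cite{Gallager} showed that their asymptotic redundancy is $1-\log_2e+\log_2\log_2e\approx0.086$. Our result is the counterpart of his for \WST s. With less-than tests alone, Gilbert and Moore~\cite{GM} achieve cost $H+2$ by laying the keys out along the unit interval. The depth sequences that such trees can realize have Kraft-type characterizations~\cite{Nakatsu,Yeung}.

Knuth~\cite[\S6.2.2]{Knuth} suggested studying trees with both kinds of test. Anderson et al.~\cite{AKKL} gave the first polynomial-time algorithm for optimal \WST s, which was later simplified and extended~\cite{CGMY}. Atalig et al.~\cite{ACMSV} study when the root should be an equality test. Chrobak and Young~\cite{CY} give a polynomial-time algorithm for the more general problem of identifying the class of the query. Their structural theorem uses \emph{bisection}. Given a path whose outgoing branches receive pairwise disjoint sets of queries, they put a new less-than test above the path, copy the path to both sides, and splice each branch out of the copy that does not need it. An earlier form of this step appears in~\cite{AKKL}.

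\paragraph{Our contributions.}
In~\cite{CY}, bisection is applied once, to a path of four tests, to contradict optimality. We repeat a similar step to build trees. We start from a single path of equality tests, and record where to bisect by a \emph{packing} of the keys into the unit interval. Theorem~\ref{thm:packing} (Section~\ref{sec:packing}) shows that packings capture exactly the depths that can be achieved when each key is found by its own equality test.

A packing can be built from left to right, so a question about trees becomes a question about a walk on the line. We charge a price for each unit of length, and keep the position of the walk uniformly distributed. Section~\ref{sec:single} gives two rules that do this one key at a time. The first is, in our notation, the idea of Dagan et al.~\cite{DFGM,DFM} of shifting dyadic arcs at random and halving those that get cut. By itself it gives $0.586$. Adding the second brings the bound down to $c^*+0.0131$.

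Section~\ref{sec:pairs} removes the remaining $0.0131$ (Theorem~\ref{thm:scheme}). Section~\ref{sec:main} then chooses the price and proves the main result (Theorem~\ref{thm:main}). The lower bound in that theorem is due to~\cite{DFM}, and we include a proof for completeness.

\paragraph{The role of neighboring keys.}
The single-key rules miss the target only for keys whose scaled weight falls in a narrow range, modulo powers of two. Such a key must be handled together with the keys that follow it, which can have any weights. Much lighter keys can grow into the space that it wastes. A somewhat lighter or a heavier key can trade space with it. A key of about the same weight can be placed jointly with it. In each case the gain covers the loss.

\subsection{Definitions}\label{sec:defs}

Logarithms are to base 2, and a \emph{power of two} may have a negative exponent. An \emph{instance} consists of keys $1,\ldots,n$ with weights $w_x>0$ that sum to 1. Every query is a key. Let $\mu=\max_x w_x$ and $H=\sum_x w_x\log(1/w_x)$. A \emph{run} is a set of consecutive keys.

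A \WST{} is a binary tree in which each internal node is an equality test or a less-than test with some key, and each leaf is reached by exactly one key. Its cost is $\sum_x w_xd_x$, where $d_x$ is the depth of the leaf that $x$ reaches. Let $\opt$ be the minimum cost of a \WST{} for the instance. The asymptotic redundancy is the limit, as $\varepsilon\to0$, of the supremum of $\opt-H$ over all instances, of any size, with $\mu\le\varepsilon$.

It is convenient to allow some useless tests. In a \emph{certifying tree}, less-than tests may have arbitrary real thresholds, and some leaves may be \emph{empty}, that is, reached by no key. The yes-child of each equality test must be the leaf of the tested key, and every non-empty leaf must be such a child. A certifying tree becomes a \WST{} if we splice out each test that sends all of its keys the same way, and move each remaining threshold up to a key. This increases no depth.

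\section{Packing theorem for trees with two-way comparisons}\label{sec:packing}

Here we characterize the depth sequences of certifying trees.

\begin{definition}[pieces and packings]
A \emph{piece} of \emph{size} $a$ is an interval $[t,t+a)$, where $a$ is a power of two and $t\bmod 2a<a$. Its \emph{depth} is $\log(1/a)$. A \emph{packing} of a set of keys gives each key a piece, so that the pieces are disjoint and appear in key order.
\end{definition}

\begin{theorem}\label{thm:packing}
Let $d_1,\ldots,d_n$ be positive integers. Some certifying tree has each key $x$ at depth $d_x$ if and only if some packing within $[0,1)$ gives each key $x$ a piece of depth $d_x$.
\end{theorem}

\paragraph{Intuition.}
In the usual proof of Kraft's inequality, a leaf of depth $d$ occupies an aligned interval of length $2^{-d}$. An equality test can remove a key from the middle of the range of its node. So the key may occupy an unaligned half of the node's interval, and the parts on either side close up to form the other child. For example, depths $(2,1,3)$ are realized by the pieces $[0,\frac14)$, $[\frac14,\frac34)$ and $[\frac34,\frac78)$. Depths $(2,2,2)$ cannot be realized, as only two pieces of size $\frac14$ fit in $[0,1)$.

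The following facts are immediate from the definition.

\begin{observation}\label{obs:pieces}
(i) Translating a piece of size $a$ by a multiple of $2a$ gives a piece.
(ii) A piece of size $a$ lies in an interval $[2ai,\,2a(i+1))$ with $i$ an integer, and ends strictly before that interval does.
(iii) Every interval $[t,t+2a)$ contains a piece of size $a$.
\end{observation}

\paragraph{Bisecting a list.}
A \emph{list} is a path of equality tests, one for each key, that ends in an empty leaf. The outcomes leaving this path are disjoint singletons, so the list can be bisected around any threshold (compare~\cite{CY}). The result is a less-than test whose subtrees are the lists of the keys on its two sides, each in the original order.

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Suppose that a packing is given. Start with a list of the keys in order of non-decreasing $d_x$. We show by induction on $\max_x d_x$ that bisections turn it into the required tree. If there are no keys there is nothing to do.

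Suppose first that some key $x$ has a piece of size $\frac12$. Two such pieces would overlap, so $x$ is the head of the list. Keep the test for $x$. Delete the piece of $x$, and translate all later pieces to the left by $\frac12$. The other keys have sizes at most $\frac14$, so by Observation~\ref{obs:pieces}(i) they are now packed within $[0,\frac12)$. Double all coordinates, which lowers each depth by one, and apply induction to the rest of the list.

Otherwise, by Observation~\ref{obs:pieces}(ii), each piece lies in $[0,\frac12)$ or in $[\frac12,1)$. Bisect the list around a threshold that separates the two groups. Rescale each half to $[0,1)$ and apply induction to both lists.

For the converse, use induction on the tree. If the root is a less-than test, shrink the packings of its subtrees into the two halves of $[0,1)$. If the root is an equality test for $x$, shrink the packing of its no-subtree into $[0,\frac12)$. Let $t$ be the right end of the last piece of a key smaller than $x$, or $0$ if there is none. Then $t<\frac12$ by Observation~\ref{obs:pieces}(ii). Give $x$ the piece $[t,t+\frac12)$, and translate the later pieces to the right by $\frac12$.
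\end{proof}

\section{Schemes for single keys}\label{sec:single}

In this section and the next we drop the requirement that the packing fit in $[0,1)$, and pay for its length instead. Each key $x$ has a \emph{value} $v_x>0$, which will later be $w_x$ divided by the price of a unit of length. The \emph{slot size} $\sigma_x$ is the power of two for which
\[
  \theta_x=\sigma_x/v_x\in[\tfrac12,1).
\]
Let $\sigma_{\max}=\max_x\sigma_x$, and fix a power of two $M\ge8\sigma_{\max}$.

\begin{definition}[scheme]
A \emph{scheme} for a run is a randomized rule that, given a \emph{start} $s\in\mathbb R$, produces an \emph{end} $s'\ge s$ and a packing of the run within $[s,s')$. We require that
\begin{itemize}
\item each key $x$ gets a piece of size at most $4\sigma_x$;
\item the rule commutes with translation by $M$; and
\item if $s$ is uniform modulo $M$, then so is $s'$.
\end{itemize}
Let $s$ be uniform in $[0,M)$, and let $d_x$ be the depth of the piece of $x$. The \emph{cost} and the \emph{excess} of the scheme are
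\[
  \mathbf E\Big[(s'-s)+\sum_x v_xd_x\Big]
  \qquad\text{and}\qquad
  \text{cost}-\sum_x v_x\log\frac{8}{3v_x},
\]
where the sums range over the run. We call $s'-s$ the \emph{advance}.
\end{definition}

Schemes for adjacent runs can be \emph{concatenated}, by using the end of the first as the start of the second. Their excesses then add. Schemes for the same run can be \emph{mixed}, by choosing one at random. Their excesses then average.

\paragraph{Slots and levels.}
Consider one key, and omit the subscript $x$. Write a position as $(j+f)\sigma$, with $j$ an integer and $0\le f<1$. Call $j$ its \emph{slot} and $f$ its \emph{offset}. A piece of size $2^{2-i}\sigma$ has \emph{level} $i$. Whether a piece of level 0, 1 or 2 may begin at a position depends only on the slot:
\begin{equation}\label{eq:slots}
\begin{aligned}
  &\text{size }4\sigma\text{ (level 0):}&& j\bmod 8\in\{0,1,2,3\},\\
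  &\text{size }2\sigma\text{ (level 1):}&& j\bmod 4\in\{0,1\},\\
  &\text{size }\sigma\text{ (level 2):}&& j\text{ even}.
\end{aligned}
\end{equation}
A piece of level $i$ has depth $i-2-\log\sigma$. So a one-key scheme with mean level $\bar\imath$ and mean advance $\alpha\sigma$ has excess
\begin{equation}\label{eq:excess}
  v\,\big(\bar\imath+\alpha\theta-\psi(\theta)\big),
  \qquad\text{where}\quad \psi(\theta)=5+\log(\theta/3).
\end{equation}

\paragraph{The rules.}
The table defines rules $\ruleP$ and $\ruleT$ for starts in slots $0,\ldots,7$, and they extend periodically. Both rules preserve the offset $f$. Thus an entry $[a,b)$ stands for the piece $[(a+f)\sigma,(b+f)\sigma)$, and an end $j'$ stands for $(j'+f)\sigma$.
\begin{center}
\begin{tabular}{|l|cccccccc|}\hline
start slot & 0&1&2&3&4&5&6&7\\\hline
$\ruleP$: piece & $[0,2)$&$[1,3)$&$[2,3)$&$[4,5)$&$[4,6)$&$[5,7)$&$[6,7)$&$[8,9)$\\
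$\ruleP$: end & 2&3&4&5&6&7&8&9\\\hline
$\ruleT$: piece & $[0,4)$&$[1,3)$&$[2,6)$&$[3,7)$&$[4,5)$&$[5,7)$&$[6,7)$&$[8,10)$\\
$\ruleT$: end & 4&3&6&9&5&8&7&10\\\hline
\end{tabular}
\end{center}
All entries satisfy~\eqref{eq:slots}, and the ends of each rule are distinct modulo 8. So both rules are schemes.

Rule $\ruleP$ has period $4\sigma$, always advances by $2\sigma$, and has mean level $\frac32$. Rule $\ruleT$ has mean advance $3\sigma$ and mean level $\frac78$. Let $\ruleT'$ be $\ruleT$ run with slots of size $\sigma/2$. It has mean advance $\frac32\sigma$ and mean level $\frac{15}8$.

By~\eqref{eq:excess}, the \emph{best rule} of these three is $\ruleT$ for $\theta\le\frac58$, is $\ruleP$ for $\frac58<\theta\le\frac34$, and is $\ruleT'$ for $\theta>\frac34$. Define
\begin{align*}
  p(\theta)&=\tfrac32+2\theta-\psi(\theta),\\
  b(\theta)&=\min\big\{\tfrac78+3\theta,\ \tfrac32+2\theta,\ \tfrac{15}8+\tfrac32\theta\big\}-\psi(\theta),\\
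  m(\theta)&=0.7\,b(\theta)+0.3\,p(\theta).
\end{align*}
Then $\ruleP$ has excess $v\,p(\theta)$, and the best rule has excess $v\,b(\theta)$. Call a key \emph{bad} if $0.58<\theta<0.7$, and \emph{good} otherwise.

\begin{lemma}\label{lem:numbers}
For every key:
\begin{enumerate}
\item[(i)] $p(\theta)\le0.085$, and hence $v\,p(\theta)\le0.17\,\sigma$;
\item[(ii)] $b(\theta)\le m(\theta)\le0.021\,\theta$, and hence $v\,b(\theta)\le v\,m(\theta)\le0.021\,\sigma$;
\item[(iii)] if the key is good, then $m(\theta)\le0$;
\item[(iv)] if $\theta\le\frac34$, then $m(\theta)\le0.105\,(\frac34-\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b\le m$ because $b\le p$. The functions have the following values, to five places.
\begin{center}
\begin{tabular}{|c|rrrrrr|}\hline
$\theta$ & $0.5$ & $0.58$ & $0.625$ & $0.7$ & $0.75$ & $1$\\\hline
$p$ & $0.08496$ & $0.03084$ & $0.01303$ & $-0.00046$ & $0$ & $0.08496$\\
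$b$ & $-0.04004$ & $-0.01416$ & $0.01303$ & $-0.00046$ & $0$ & $-0.04004$\\
$m$ & $-0.00254$ & $-0.00066$ & $0.01303$ & $-0.00046$ & $0$ & $-0.00254$\\\hline
\end{tabular}
\end{center}
The zeros are exact. Between consecutive columns each function is a linear function minus $\psi$, so it is convex. The claimed bounds on $p$ and $m$ are linear in $\theta$, so it suffices to check them at the columns.
\end{proof}

The best rule of a bad key is $\ruleP$ or $\ruleT$. The piece ends at least one slot before the end when $\ruleP$ starts in slot 2 or 6, and when $\ruleT$ starts in slot 3 or 5. This gives the following.

\begin{observation}\label{obs:gap}
For the best rule of a bad key there is a \emph{gap event}, of probability $\frac14$, on which the piece ends at or before $s'-\sigma$. Conditioned on this event, $s'$ is uniform modulo $\sigma$.
\end{observation}

\section{Some scheme has negligible excess}\label{sec:pairs}

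We now show that the bad keys can always be paid for.

\begin{theorem}\label{thm:scheme}
Every run has a scheme of excess at most $0.03\,\sigma_{\max}$.
\end{theorem}

The \emph{plain scheme} for a run applies $\ruleP$ to each key. The \emph{best-rule scheme} applies to each key its best rule. Most cases of the proof improve the plain scheme and then use the next observation.

\begin{observation}\label{obs:mix}
Suppose that some scheme for a run costs at least $G$ less than the plain scheme. Use it with probability $0.3$, and use the best-rule scheme otherwise. This mixture has excess at most $\sum_y v_y\,m(\theta_y)-0.3\,G$, where $y$ ranges over the run.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We use induction on the length of the run, and maintain one more property:
\begin{quote}
$(\ast)$\quad If the first key $x$ is bad, its piece always has size $\sigma_x$, $2\sigma_x$ or $4\sigma_x$.
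\end{quote}
Every construction below has this property by inspection. The empty run has a scheme of excess 0. If the first key $x$ is good, its best rule has excess at most 0, and we concatenate that rule with a scheme for the rest of the run. So assume that $x$ is bad.

Scale all values and lengths by a power of two so that $\sigma_x=1$. This scales every excess by the same factor. Now $v_x>1/0.7$. Let $R$ be the longest sequence of keys of the run, possibly empty, that directly follows $x$ and has $\sum_{y\in R}\sigma_y\le0.075$. If $R$ reaches the end of the run, the best-rule scheme has excess at most $0.021\cdot1.075<0.03$ by Lemma~\ref{lem:numbers}(ii), and we are done. Otherwise let $z$ be the key after $R$.

The plain scheme for $R$ always advances by
\[
  \delta=2\sum_{y\in R}\sigma_y\le0.15 .
\]
Each key in $R$ has slot size at most $\frac1{16}$. So the plain scheme for $R$ has period dividing $\frac14$, and its pieces may be translated by any multiple of $\frac14$. By Lemma~\ref{lem:numbers},
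\begin{equation}\label{eq:R}
  \sum_{y\in R}v_y\,p(\theta_y)\le0.0128,
  \qquad
  \sum_{y\in R}v_y\,m(\theta_y)\le0.0016 .
\end{equation}

There are six cases. In Cases 1--5 we find a scheme of excess at most 0 for the run $x,R,z$, and concatenate it with a scheme for the rest, obtained by induction. Except in Case 4, we take an existing scheme and change only its pieces. Its end stays the same, so it is still a scheme.

\mycase{Case 1: $\sigma_z\le\frac1{16}$}
Let $L=R\cup\{z\}$ and $S=\sum_{y\in L}\sigma_y$. By the choice of $R$ we have $0.075<S\le0.075+\frac1{16}<\frac16$.

Use the best rule for $x$, followed by the plain scheme for $L$. On the gap event of $x$, the keys in $L$ have an interval of length $1+2S\ge8S$ to themselves. In that event discard their pieces, and allot them consecutive intervals of lengths $8\sigma_y$. By Observation~\ref{obs:pieces}(iii), each $y\in L$ can take a piece of size $4\sigma_y$, which has level 0.

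By Observation~\ref{obs:gap}, the discarded piece of $y$ had mean level $\frac32$ conditioned on the gap event. So the change saves $\frac14\cdot\frac32\,v_y$. Since $v_y>\sigma_y$, key $y$ now contributes
\[
  v_y\big(p(\theta_y)-\tfrac38\big)\le-0.29\,\sigma_y
\]
to the excess. The total excess is at most $0.021-0.29\cdot0.075<0$.

\mycase{Case 2: $\sigma_z\in\{\frac18,\frac14\}$}
Begin with the same scheme as in Case 1. On the gap event, translate the pieces of $R$ to the left by 1. This leaves $z$ an interval $[t,\,t+1+2\sigma_z)$. Conditioned on the event, $t$ is uniform modulo 1, and the original piece of $z$ has mean level $\frac32$.

If $\sigma_z=\frac18$, the interval has length $10\sigma_z$, so it contains a piece of level 0. As in Case 1, key $z$ then contributes at most $-0.29/8<-0.036$.

If $\sigma_z=\frac14$, the interval has length $6\sigma_z$, so it contains a piece of level 1. It contains a piece of level 0 unless $t\bmod8\sigma_z\in[4\sigma_z,6\sigma_z)$. This exception implies $t\bmod1<\frac12$, so it has conditional probability at most $\frac12$. The conditional mean level therefore falls to at most $\frac12$, and $z$ contributes at most $(0.085-\frac14)/4<-0.036$.

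Either way, by~\eqref{eq:R}, the excess is at most $0.021+0.0128-0.036<0$.

\mycase{Case 3: $\sigma_z=\frac12$}
Run the plain scheme from start $s$, so that $z$ starts at $s_z=s+2+\delta$. Consider the event
\[
  s\bmod4\in[\tfrac72,\,4-\delta),
\]
which has probability $(\frac12-\delta)/4\ge0.0875$. On this event $x$ has level 2. Also $s_z\bmod2\in[\frac32,2)$, so $z$ starts in its own slot 3 modulo 4, and its piece begins at $s_z+\frac12$.

Translate the pieces of $R$ to the right by $\frac12$. This leaves $x$ the interval $[s,s+\frac52)$, which contains a piece of size 2 beginning at the next multiple of 4. Give that piece to $x$. The saving is $G\ge0.0875\,v_x\ge0.125$. By Observation~\ref{obs:mix}, Lemma~\ref{lem:numbers}(ii) and~\eqref{eq:R}, there is a scheme of excess at most
\[
  0.021\cdot1.5+0.0016-0.3\cdot0.125<0 .
\]

\mycase{Case 4: $\sigma_z=1$}
Let $f$ be the offset of the start. If $f+\delta\ge1$, run the plain scheme. Otherwise, which happens with probability $1-\delta\ge0.85$, use one of the two tables below. Use table A if $v_z>v_x$, and table B if not. The piece of $x$ has offset $f$, and the plain scheme for $R$ starts where that piece ends. The piece of $z$ and the end both have offset $f+\delta$.
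\begin{center}
\begin{tabular}{|l|cccccccc|}\hline
start slot & 0&1&2&3&4&5&6&7\\\hline
A: $x$ & $[0,1)$&$[1,3)$&$[2,3)$&$[3,7)$&$[4,5)$&$[5,7)$&$[6,7)$&$[8,9)$\\
A: $z$ & $[1,5)$&$[3,7)$&$[4,6)$&$[8,10)$&$[5,7)$&$[8,12)$&$[8,9)$&$[9,11)$\\
A: end & 5&7&6&10&8&12&9&11\\\hline
B: $x$ & $[0,4)$&$[1,3)$&$[2,6)$&$[3,7)$&$[4,6)$&$[5,7)$&$[6,7)$&$[8,10)$\\
B: $z$ & $[4,6)$&$[4,5)$&$[6,7)$&$[8,10)$&$[6,7)$&$[8,12)$&$[8,9)$&$[10,11)$\\
B: end & 6&5&7&10&8&12&9&11\\\hline
\end{tabular}
\end{center}
All entries satisfy~\eqref{eq:slots}, and in each table the ends are $5,\ldots,12$ in some order. So for every $f$, the end has a uniform slot and has offset $(f+\delta)\bmod1$. Hence this is a scheme. The levels of the keys in $R$ depend only on $f$, so they are the same as in the plain scheme.

When a table is used, the mean advance is $5+\delta$ instead of $4+\delta$. In table A the mean levels of $x$ and $z$ are $\frac{12}8$ and $\frac68$, and in table B they are $\frac68$ and $\frac{12}8$. So the more valuable key gains $\frac34$ of a level, and the other is unaffected. Conditioned on $f$, the table therefore saves
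\[
  \gamma=\tfrac34\max(v_x,v_z)-1\ \ge\ \frac{0.75}{0.7}-1\ >\ 0.07 .
\]
Thus $G\ge0.85\,\gamma$.

For $y\in\{x,z\}$, Lemma~\ref{lem:numbers}(iv) gives $v_y\,m(\theta_y)\le0.105\,(\frac34v_y-1)\le0.105\,\gamma$ if $\theta_y\le\frac34$. If $\theta_y>\frac34$, the bound $0.105\,\gamma$ follows from part (iii). By Observation~\ref{obs:mix} there is a scheme of excess at most
\[
  0.21\,\gamma+0.0016-0.255\,\gamma<0 .
\]

\mycase{Case 5: $\sigma_z=2$, or $\sigma_z\ge4$ and $z$ is good}
Run the plain scheme, with $s_z=s+2+\delta$ as before. Consider the event
\[
  s_z\bmod4\sigma_z\in[\,2\sigma_z+\delta,\ 2\sigma_z+1),
\]
which has probability $(1-\delta)/(4\sigma_z)$. On this event $z$ has level 2. Since 4 divides $2\sigma_z$, we also have $s\bmod4\in[2,3)$, so the piece of $x$ is $[s,s+1)$.

Translate the pieces of $R$ to the left by 1, and give $z$ the interval of length $2\sigma_z$ that begins at $s_z-1$. This is a piece, of level 1, because $(s_z-1)\bmod4\sigma_z<2\sigma_z$. The saving is
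\[
  G\ge\frac{0.85\,v_z}{4\sigma_z}=\frac{0.2125}{\theta_z}.
\]
Apply Observation~\ref{obs:mix}. If $z$ is good, the excess is at most $0.021+0.0016-0.3\cdot0.2125<0$. If $z$ is bad, then $\sigma_z=2$ and $\theta_z<0.7$, and the excess is at most $0.021\cdot3+0.0016-0.3\cdot0.2125/0.7<0$.

\mycase{Case 6: $\sigma_z\ge4$ and $z$ is bad}
Let $\mathcal S$ be the scheme given by induction for the part of the run that begins with $z$. Run the plain scheme for $x,R$, followed by $\mathcal S$, which starts at $s_z=s+2+\delta$. Let $g$ be the least multiple of $8\sigma_z$ greater than $s_z$. Consider the event that
\[
  s_z\in[\,g-4i-4+\delta,\ g-4i-2)
  \quad\text{for some integer } i \text{ with } 0\le i<\sigma_z/4 .
\]
Its probability is $(\sigma_z/4)(2-\delta)/(8\sigma_z)=(2-\delta)/32\ge0.0578$.

On this event $z$ starts in its own slot 7 modulo 8. By $(\ast)$ for $\mathcal S$ and by~\eqref{eq:slots}, the piece of $z$ cannot begin in that slot. So it begins at or after $g$, and $g>s_z+2$. Also $s\bmod4\in[2,4)$, so $x$ has level 2.

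Translate the pieces of $R$ to the right by 2. They still precede the piece of $z$. This leaves $x$ the interval $[s,s+4)$, which contains a piece of level 1. Giving that piece to $x$ saves $G\ge0.0578/0.7>0.082$.

As in Observation~\ref{obs:mix}, use this scheme with probability $0.3$. Otherwise use the best-rule scheme for $x,R$, followed by $\mathcal S$. The excess of the mixture exceeds that of $\mathcal S$ by at most
\[
  0.021+0.0016-0.3\cdot0.082<0 .
\]

Since $\sigma_z$ is a power of two, the six cases are exhaustive. This completes the induction.
\end{proof}

\section{Redundancy}\label{sec:main}

We can now determine the asymptotic redundancy.

\begin{theorem}\label{thm:main}
Every instance satisfies $\opt\le H+c^*+O(\sqrt\mu)$, where the implied constant is absolute. The asymptotic redundancy of \WST s is exactly $c^*$.
\end{theorem}

\begin{proof}
We begin with the upper bound. Since $\opt\le H+1$ for every instance~\cite{DFGM}, we may assume that $\mu$ is less than a suitable absolute constant. Let $M$ be the least power of two that is at least $16\mu$. Cut the keys into at most $1/\sqrt\mu$ runs, called \emph{groups}, each of weight between $\sqrt\mu$ and $3\sqrt\mu$.

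A \emph{box} for a group is a packing of the group within an interval $[0,\ell)$, where the \emph{length} $\ell$ is a multiple of $M$ and every piece has size at most $M/2$. By Observation~\ref{obs:pieces}(i), boxes for the groups can be laid end to end to give a packing of all the keys. At \emph{price} $\lambda$, a box costs $\lambda\ell+\sum_xw_xd_x$.

\begin{lemma}\label{lem:box}
Let $\lambda\in[\frac12,4]$. For a group of weight $W$, every cheapest box satisfies
\begin{equation}\label{eq:box}
  \lambda\ell+\sum_xw_xd_x\ \le\ \sum_xw_x\log\frac{8\lambda}{3w_x}+O(\mu)
\end{equation}
and $\frac12<\lambda\ell/W<4$. Here the sums range over the group.
\end{lemma}

\begin{proof}
Take $v_x=w_x/\lambda$. Then $\sigma_{\max}<2\mu$, so $M\ge8\sigma_{\max}$. Apply Theorem~\ref{thm:scheme} to the group, and fix an outcome of the scheme, with $s\in[0,M)$, that costs no more than the mean. Rounding its end up to a multiple of $M$ gives a box with $\ell\le(s'-s)+2M$. Multiplying by $\lambda$ gives~\eqref{eq:box}.

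Every box has $\sum_x2^{-d_x}\le\ell$, so Jensen's inequality gives $\sum_xw_xd_x\ge\sum_xw_x\log\big(W/(w_x\ell)\big)$. Put $u=\lambda\ell/W$. Substituting into~\eqref{eq:box} and dividing by $W\ge\sqrt\mu$ gives
\[
  u-\log u\ \le\ \log\tfrac83+O(\sqrt\mu)\ <\ 1.5 .
\]
The left side is at least $1.5$ when $u\le\frac12$ and when $u\ge4$.
\end{proof}

A \emph{selection} at price $\lambda$ consists of one cheapest box for each group. By the lemma, every selection has total length more than 1 at price $\frac12$, and less than 1 at price 4. At every price in $[\frac12,4]$, each box in a selection has length less than $24\sqrt\mu$. Also, by~\eqref{eq:box}, only finitely many combinations of lengths and depths occur in selections at these prices.

Hence there is a largest price $\lambda\in[\frac12,4)$ at which some selection has total length at least 1. Selections at higher prices have total length less than 1. By finiteness and continuity, one of them is also a selection at price $\lambda$.

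Change this short selection into the long one, one group at a time, and stop just before the total length would exceed 1. The result is a selection at price $\lambda$ whose total length lies in $[1-24\sqrt\mu,\,1]$. It gives a packing within $[0,1)$, so by Theorem~\ref{thm:packing} some \WST{} costs at most $\sum_xw_xd_x$. Summing~\eqref{eq:box} over the groups gives
\[
  \opt\ \le\ H+\log\frac{8\lambda}{3}-\lambda+O(\sqrt\mu).
\]
The function $\log(8\lambda/3)-\lambda$ is largest at $\lambda=\log e$, where it equals $c^*$. This proves the upper bound.

\medskip
For the lower bound, take $k\ge2$ \emph{heavy} keys of equal weight, with $k^2$ \emph{light} keys between each two consecutive heavy keys. Let the total weight of the light keys tend to 0. Then $\mu\le1/k$ and $H$ tends to $\log k$.

Let $t(k)$ be the least total depth of $k$ marked leaves in a binary tree in which the root is unmarked and no two marked leaves are siblings. At most one child of the root is a marked leaf, so $t(0)=0$ and
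\[
  t(k)=k+\min\Big\{t(k-1),\ \min_{0<a<k}\big(t(a)+t(k-a)\big)\Big\}.
\]
In particular, $t(1),\ldots,t(5)$ are $1,3,6,10,14$, and $t(k)\le k^2$.

In any \WST{} for our instance, the heavy keys have total depth at least $t(k)$. This is clear if no two of their leaves are siblings. If two are siblings, then every light key between them was removed by an equality test on the path to their parent, so their depth is at least $k^2$.

We claim that, for all integers $j,k\ge0$,
\begin{equation}\label{eq:lower}
  t(k)\ \ge\ (j+4)\,k-6\cdot2^j .
\end{equation}
Use induction on $k$, the case $k=0$ being trivial. For $j=0$, the values above verify $k\le5$. For $k\ge6$, each option in the recurrence gives at least $5k-12\ge4k-6$. For $j\ge1$, apply~\eqref{eq:lower} with $j-1$ to the terms of the recurrence. The second option gives at least $(j+4)k-6\cdot2^j$. The first gives at least $(j+4)k-(j+3)-3\cdot2^j$, which suffices because $j+3\le3\cdot2^j$.

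Finally, take $k=\lceil6\cdot2^j\ln2\rceil$. By~\eqref{eq:lower},
\[
  \frac{t(k)}k-\log k\ \ge\ j+4-\frac{6\cdot2^j}{k}-\log k .
\]
As $j\to\infty$, the right side tends to $4-\log e-\log(6\ln2)=c^*$.
\end{proof}

\paragraph{Remarks.}
Randomness enters only in the analysis. An optimal \WST{} meets the bound of Theorem~\ref{thm:main}, and one can be found deterministically in polynomial time~\cite{AKKL,CGMY}.

The error term $O(\sqrt\mu)$ comes from cutting the keys into groups. We do not know whether it can be reduced to $O(\mu)$, as in Gallager's bound for Huffman trees.

\begin{thebibliography}{99}

\bibitem{AKKL}
R.~Anderson, S.~Kannan, H.~Karloff, and R.~E. Ladner.
Thresholds and optimal binary comparison search trees.
\emph{Journal of Algorithms} 44, 2002.

\bibitem{ACMSV}
S.~Atalig, M.~Chrobak, E.~Mousavian, J.~Sgall, and P.~Vesel\'y.
Structural properties of search trees with 2-way comparisons.
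arXiv:2311.02224, 2023.

\bibitem{CGMY}
M.~Chrobak, M.~Golin, J.~I. Munro, and N.~E. Young.
A simple algorithm for optimal search trees with two-way comparisons.
\emph{ACM Transactions on Algorithms} 18(1), 2021.

\bibitem{CY}
M.~Chrobak and N.~E. Young.
Classification via two-way comparisons.
arXiv preprint, February 2023. Extended abstract in \emph{Proc.\ WADS}, 2023.

\bibitem{Dagan}
Y.~Dagan.
\emph{Twenty Questions Game Using Restricted Sets of Questions}.
M.Sc.\ thesis MSC-2018-01, Technion.

\bibitem{DFGM}
Y.~Dagan, Y.~Filmus, A.~Gabizon, and S.~Moran.
Twenty (simple) questions.
In \emph{Proc.\ STOC}, 2017. arXiv:1611.01655.

\bibitem{DFM}
Y.~Dagan, Y.~Filmus, and S.~Moran.
Asymptotic redundancy and prolixity.
Manuscript.

\bibitem{Gallager}
R.~G. Gallager.
Variations on a theme by Huffman.
\emph{IEEE Transactions on Information Theory} 24(6), 1978.

\bibitem{GM}
E.~N. Gilbert and E.~F. Moore.
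Variable-length binary encodings.
\emph{Bell System Technical Journal} 38(4), 1959.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Second edition, Addison-Wesley, 1998.

\bibitem{Nakatsu}
N.~Nakatsu.
Bounds on the redundancy of binary alphabetical codes.
\emph{IEEE Transactions on Information Theory} 37(4), 1991.

\bibitem{Yeung}
R.~W. Yeung.
Alphabetic codes revisited.
\emph{IEEE Transactions on Information Theory} 37(3), 1991.

\end{thebibliography}

\end{document}
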